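\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\T}{\mathcal T}
\newcommand{\unf}[2]{\mathbf{#1}_{(#2)}}
\newcommand{\Prob}{\operatorname{P}}

\title{On the largest multilinear singular values and the union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Domanov, Stegeman, and De Lathauwer showed that the largest multilinear singular values $\sigma_1,\dots,\sigma_N$ of an $N$th-order tensor $\T$ satisfy
\[
\sum_{m\ne n}\sigma_m^2\le (N-2)\|\T\|^2+\sigma_n^2,\qquad n=1,\dots,N,
\]
and that for cubic tensors there are no further constraints apart from the trivial ones. We give a short proof of this characterization. The inequalities come from the union bound, as is known in quantum information theory. We show that the converse comes from the sharpness of the same bound: one covers an interval by $N-1$ subintervals and reads off a non-negative all-orthogonal tensor with the prescribed values. This replaces the induction on $N$, or the determination of the vertices of a polytope, on which earlier proofs rest. The same arguments recover the results of these authors on non-cubic tensors and on the case of equality.
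\end{abstract}

\section{Introduction}

Tensors in this paper are real or complex and have order $N\ge2$. We write $\|\cdot\|$ for the Frobenius norm and $^H$ for the conjugate transpose. Indices start at zero, so an $I_1\times\dots\times I_N$ tensor $\T$ has entries $t_{\mathbf i}$ with $\mathbf i=(i_1,\dots,i_N)$ and $0\le i_n<I_n$.

Letting $i_n$ vary while the other indices stay fixed gives a \emph{mode-$n$ fiber}. These fibers are the columns of the \emph{mode-$n$ unfolding} $\unf Tn$. The square roots $\sigma_{n,0}\ge\dots\ge\sigma_{n,I_n-1}$ of the eigenvalues of $\unf Tn\unf Tn^H$ are the mode-$n$ \emph{multilinear (ML) singular values}, and the ranks of the $N$ unfoldings form the \emph{ML rank}. We put
\[
\sigma_n:=\sigma_{n,0},\qquad \delta_n:=\|\T\|^2-\sigma_n^2 .
\]
A tensor is \emph{all-orthogonal} if each of its unfoldings has mutually orthogonal rows.

We recall the ML singular value decomposition \cite{DDV}. Let $\mathbf U_n$ be a unitary matrix of left singular vectors of $\unf Tn$, ordered by decreasing singular value. Applying $\mathbf U_n^H$ to all mode-$n$ fibers, for $n=1,\dots,N$, turns $\T$ into its \emph{core} $\mathcal S$. We have $\unf Sn=\mathbf U_n^H\unf Tn\mathbf Q_n$, where $\mathbf Q_n$ is a Kronecker product of unitary matrices. Hence $\mathcal S$ has the same norm and ML singular values as $\T$, and
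\begin{equation}\label{eq:core}
\unf Sn\unf Sn^H=\operatorname{diag}(\sigma_{n,0}^2,\dots,\sigma_{n,I_n-1}^2),\qquad n=1,\dots,N.
\end{equation}

Hackbusch and Uschmajew \cite{HU} asked which ML singular values can occur together. For the largest ones, the following two theorems give necessary conditions in every format and a complete answer in the cubic format. Together they form the main result of Domanov, Stegeman, and De Lathauwer \cite{DSD}.

\begin{theorem}\label{th:nec}
For every $I_1\times\dots\times I_N$ tensor $\T$ and every $n=1,\dots,N$,
\begin{gather}
\sum_{m\ne n}\sigma_m^2\le (N-2)\|\T\|^2+\sigma_n^2,\label{eq:main}\\
\frac1{I_n}\|\T\|^2\le\sigma_n^2\le\|\T\|^2.\label{eq:trivial}
\end{gather}
\end{theorem}

\begin{theorem}\label{th:suf}
Let $I_1=\dots=I_N=I\ge2$. Suppose that $\sigma_1,\dots,\sigma_N\ge0$ satisfy \eqref{eq:main}--\eqref{eq:trivial} for all $n$, with a number $c\ge0$ in place of $\|\T\|$. Then $\sigma_1,\dots,\sigma_N$ are the largest ML singular values of an $I\times\dots\times I$ tensor of norm $c$ that is all-orthogonal and has non-negative entries.
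\end{theorem}

In terms of the numbers $\delta_n$, condition \eqref{eq:main} is the \emph{polygon inequality}
\begin{equation}\label{eq:polygon}
\delta_n\le\sum_{m\ne n}\delta_m .
\end{equation}
In this form it appeared earlier in work on the quantum marginal problem; see \cite{Kramer} for the link between the two subjects. Higuchi, Sudbery, and Szulc \cite{HSS} and, independently, Bravyi \cite{Bravyi} proved that it is necessary and sufficient for $I=2$. Necessity for general $I$ was stated in \cite{HSS} and proved by Higuchi \cite{Higuchi}. Real $2\times\dots\times2$ tensors were also studied by Seigal \cite{Seigal}. Another derivation of \eqref{eq:polygon} is given in \cite{Shi}, and sharper inequalities for $N=3$ are discussed in \cite{Morelli}.

In \cite{DSD}, Theorem~\ref{th:nec} is obtained from an eigenvalue inequality for block matrices, applied to $N-2$ third-order reshapings of $\T$. Bravyi's argument is much shorter and works in every format. The few lines that we give for Theorem~\ref{th:nec} are his argument written for the entries of the core, and we claim no novelty for them. A similar count underlies the truncation error bound in \cite{DDV}.

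Our contribution is the proof of Theorem~\ref{th:suf}, which is the longer half of the characterization in \cite{Bravyi,HSS}. Two approaches to it are known to us.
\begin{itemize}
\item In \cite{HSS}, for $I=2$, the case $N=3$ is solved explicitly and further modes are added by induction. Each step has a case distinction to check that the reduced data still satisfy \eqref{eq:polygon}.
\item In \cite{Bravyi}, for $I=2$, and in \cite{DSD}, for all $I$, one shows that the polytope \eqref{eq:main}--\eqref{eq:trivial} has $2^N-N$ vertices, builds a tensor for each vertex, and takes convex combinations of the squared entries. The vertices are found by a case analysis in \cite[Appendix~A]{Bravyi}; in \cite{DSD} this verification is left to the reader.
\end{itemize}
We instead construct the tensor directly from $\sigma_1,\dots,\sigma_N$, in the same way for all $N$ and $I$. The idea is that the largest $\delta_n$ lies between the maximum and the sum of the others, and these are exactly the bounds on the probability of a union of events. The sharpness of those bounds is classical and goes back to Fr\'echet \cite{Frechet}; we have not seen it used for this problem. From \cite{Bravyi,DSD} we keep the device of placing square roots of probabilities on index tuples that satisfy a linear congruence. Such a set of tuples is a \emph{free support} in the sense of \cite{CVZ,Franz}.

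Theorems~\ref{th:nec} and~\ref{th:suf} are proved in Section~\ref{sec:proofs}, using nothing beyond \eqref{eq:core}. The remaining sections are not needed for that proof. They show that it also yields two further results of \cite{DSD}. The first, proved in Section~\ref{sec:noncubic}, is a sufficient condition for non-cubic tensors, which we state for norm one.

\begin{theorem}\label{th:noncubic}
Let $2\le I_1\le I_2\le I_3$. Suppose that $\sigma_1,\sigma_2,\sigma_3\ge0$ satisfy the three inequalities \eqref{eq:main} with $\|\T\|=1$, and that
\begin{equation}\label{eq:noncubic}
\sigma_1^2\ge\frac1{I_1},\qquad (I_2-I_1)\sigma_1^2+(I_1-1)I_2\,\sigma_n^2\ge I_2-1\quad(n=2,3).
\end{equation}
Then $\sigma_1,\sigma_2,\sigma_3$ are the largest ML singular values of a non-negative all-orthogonal $I_1\times I_2\times I_3$ tensor of norm one.
\end{theorem}

The second, proved in Section~\ref{sec:equality}, concerns equality in \eqref{eq:main}. It is obtained in \cite{DSD} for $N=3$; the argument below applies to every $N$.

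\begin{theorem}\label{th:equality}
For $n=1,\dots,N$, let $\sigma_n=\sigma_{n,0}\ge\dots\ge\sigma_{n,I_n-1}\ge0$ be numbers whose squares sum to $c^2>0$. Assume that $\sigma_1^2+\dots+\sigma_{N-1}^2=(N-2)c^2+\sigma_N^2$.
\begin{enumerate}
\item[\textup{(i)}] If a tensor $\T$ has these ML singular values, then its core vanishes wherever two or more of $i_1,\dots,i_{N-1}$ are nonzero. For $N=3$, it follows that $\T$ is the sum of a tensor of ML rank $(L_1,1,L_1)$ and a possibly absent tensor of ML rank $(1,L_2,L_2)$, with $L_1\le\min(I_1,I_3)$ and $L_2\le\min(I_2-1,I_3)$.
\item[\textup{(ii)}] Such a tensor exists if and only if there are positive semidefinite matrices $\mathbf A_1,\dots,\mathbf A_N$ of order $I_N-1$ such that $\mathbf A_1+\dots+\mathbf A_{N-1}=\mathbf A_N$ and, for each $n$, the spectrum of $\mathbf A_n$ agrees with the list $\sigma_{n,1}^2,\dots,\sigma_{n,I_n-1}^2$ up to zeros.
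\end{enumerate}
\end{theorem}

For $N=3$, the condition in (ii) is Horn's problem on the eigenvalues of a sum of two Hermitian matrices. Its solution \cite{Klyachko,KT} turns (ii) into the linear inequalities listed in \cite{DSD}.

\section{Proofs of Theorems \ref{th:nec} and \ref{th:suf}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:nec}]
The bounds \eqref{eq:trivial} hold because $\sigma_n^2$ is the largest of $I_n$ non-negative numbers with sum $\|\T\|^2$. To prove \eqref{eq:polygon}, replace $\T$ by its core. By \eqref{eq:core}, $\delta_m$ is the sum of $|t_{\mathbf i}|^2$ over all $\mathbf i$ with $i_m\ne0$. Let $\mathbf f$ be the mode-$n$ fiber whose fixed indices are all zero. Every entry outside $\mathbf f$ contributes to some $\delta_m$ with $m\ne n$. Also $\|\mathbf f\|\le\sigma_n$, since $\mathbf f$ is a column of $\unf Tn$. Therefore
\begin{equation}\label{eq:chain}
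\sum_{m\ne n}\delta_m\ \ge\ \|\T\|^2-\|\mathbf f\|^2\ \ge\ \|\T\|^2-\sigma_n^2\ =\ \delta_n .
\end{equation}
This is \eqref{eq:polygon}, and hence \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:suf}]
The case $c=0$ is trivial, so we scale to $c=1$. Put $p_n=\frac{I}{I-1}(1-\sigma_n^2)$ and number the modes so that $p_N$ is the largest. By \eqref{eq:trivial} and \eqref{eq:polygon},
\[
0\le p_n\le p_N\le1,\qquad p_N\le p_1+\dots+p_{N-1}.
\]

\emph{Step 1.} The interval $J_N=[0,p_N)$ is a union of intervals $J_1,\dots,J_{N-1}$ of lengths $p_1,\dots,p_{N-1}$. Indeed, lay these end to end starting at $0$, and slide each one that extends beyond $p_N$ back until it ends at $p_N$.

\emph{Step 2.} Pick $\xi\in[0,1)$ uniformly at random. Given $\xi$, choose $X_1,\dots,X_{N-1}\in\{0,\dots,I-1\}$ independently by the rule
\begin{equation}\label{eq:rule}
X_n\text{ is uniform if }\xi\in J_n,\qquad X_n=0\text{ otherwise},
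\end{equation}
and set
\begin{equation}\label{eq:check}
X_N=(X_1+\dots+X_{N-1})\bmod I .
\end{equation}
Then $X_N$ obeys \eqref{eq:rule} as well. For if $\xi\in J_N$, then some summand is uniform and independent of the others, and if $\xi\notin J_N$, then all summands vanish. Thus, for every $n\le N$ and $k\ne0$,
\begin{equation}\label{eq:marginals}
\Prob(X_n=k)=\frac{p_n}{I}\ \le\ 1-p_n+\frac{p_n}{I}=\Prob(X_n=0)=\sigma_n^2 .
\end{equation}

\emph{Step 3.} Let $X=(X_1,\dots,X_N)$ and define the non-negative norm-one tensor $\T$ by
\[
t_{\mathbf i}=\sqrt{\Prob(X=\mathbf i)} .
\]
By \eqref{eq:check}, any $N-1$ coordinates of $X$ determine the remaining one, so no fiber of $\T$ has two nonzero entries. Hence $\unf Tn\unf Tn^H$ is diagonal, with diagonal entries $\Prob(X_n=k)$, $0\le k<I$. By \eqref{eq:marginals}, the largest of them is $\sigma_n^2$.
\end{proof}

\begin{example}
Let $N=3$, $I=2$, and $c=1$, so that $p_n=2\delta_n$. Step~1 gives $J_1=[0,p_1)$ and $J_2=[p_3-p_2,p_3)$, which overlap in length $p_1+p_2-p_3$. The resulting tensor has
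\[
t_{110}^2=\frac{\delta_1+\delta_2-\delta_3}2,\qquad
t_{101}^2=\frac{\delta_1+\delta_3-\delta_2}2,\qquad
t_{011}^2=\frac{\delta_2+\delta_3-\delta_1}2,
\]
and the remaining weight sits at $t_{000}$. Up to the labelling of indices, this is the $2\times2\times2$ tensor found in \cite{DSD,HSS}.
\end{example}

\section{Feasibility in the non-cubic case}\label{sec:noncubic}

Here one more interval is needed, on which only the two longer modes are active.

\begin{proof}[Proof of Theorem \ref{th:noncubic}]
Put $\delta_n=1-\sigma_n^2$. Adding two of the inequalities \eqref{eq:polygon} shows that each $\delta_n\ge0$. Let $a=1-1/I_1$, $b=1-1/I_2$, and $p_1=\delta_1/a$. Then \eqref{eq:noncubic} can be rewritten as
\[
p_1\le1,\qquad \delta_n\le\delta_1+(1-p_1)b\quad(n=2,3).
\]
So $d=\max(\delta_1,\delta_2,\delta_3)-\delta_1$ satisfies $p_1+d/b\le1$. Put $p_n=(\delta_n-d)/a$ for $n=2,3$. By \eqref{eq:polygon}, both $p_2$ and $p_3$ lie in $[0,p_1]$. Moreover $p_1\le p_2+p_3$: this is \eqref{eq:polygon} if $d=0$, while for $d>0$ one of $p_2,p_3$ equals $p_1$.

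Apply Steps 1 and 2 with $I=I_1$, with mode $1$ in the role of mode $N$, and with $X_1=(X_2-X_3)\bmod I_1$ in place of \eqref{eq:check}. The sign does not affect the argument. We make one change: if $\xi\in[p_1,p_1+d/b)$, we keep $X_1=0$ but take $X_2=X_3$ uniform on $\{0,\dots,I_2-1\}$. Then
\[
\Prob(X_1\ne0)=ap_1=\delta_1,\qquad \Prob(X_n\ne0)=ap_n+d=\delta_n\quad(n=2,3),
\]
and $0$ is still a most likely value of each $X_n$. Every possible value of $X$ is either a triple $(i,j,k)$ with entries below $I_1$ and $i\equiv j-k\pmod{I_1}$, or a triple $(0,j,j)$ with $I_1\le j<I_2$. No two of these differ in exactly one position, so Step~3 applies.
\end{proof}

\section{The case of equality in \eqref{eq:main}}\label{sec:equality}

\begin{proof}[Proof of Theorem \ref{th:equality}]
Let $\T$ have the given ML singular values. We may replace it by its core, since this preserves ML ranks. By assumption, both inequalities in \eqref{eq:chain} are equalities for $n=N$.

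(i) The first equality says that no nonzero entry contributes to two of $\delta_1,\dots,\delta_{N-1}$, which is the stated zero pattern. For $N=3$, split $\T$ into the entries with $i_2=0$, which form an $I_1\times I_3$ matrix, and the rest. The rest is supported on $i_1=0$ and forms an $(I_2-1)\times I_3$ matrix. Take for $L_1$ and $L_2$ the ranks of these two matrices.

(ii) \emph{Necessity.} The second equality says that $\|\mathbf f\|=\sigma_N>0$. For $m<N$ and $1\le k<I_m$, let $\mathbf g_{mk}$ be the mode-$N$ fiber with $i_m=k$ and all other fixed indices zero. By (i), only $\mathbf f$ and the $\mathbf g_{mk}$ can be nonzero mode-$N$ fibers. Thus row $k\ge1$ of $\unf Tm$ consists of $\mathbf g_{mk}$ and zeros, and row $0$ has $\mathbf f$ in the positions where row $k$ has $\mathbf g_{mk}$. By \eqref{eq:core}, for each $m$ the vectors $\mathbf f,\mathbf g_{m1},\mathbf g_{m2},\dots$ are mutually orthogonal, and $\|\mathbf g_{mk}\|=\sigma_{m,k}$. Hence $\mathbf A_m=\sum_k\mathbf g_{mk}\mathbf g_{mk}^H$ acts on the $(I_N-1)$-dimensional space $\mathbf f^\perp$ and has the required spectrum. So does $\mathbf A_N=\mathbf A_1+\dots+\mathbf A_{N-1}$, because
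\begin{equation}\label{eq:gram}
\unf TN\unf TN^H=\mathbf f\mathbf f^H+\mathbf A_1+\dots+\mathbf A_{N-1}.
\end{equation}

\emph{Sufficiency.} Choose a vector $\mathbf f$ with $I_N$ entries and norm $\sigma_N$, and let the $\mathbf A_m$ act on $\mathbf f^\perp$. For each $m<N$, the spectral theorem gives $\mathbf A_m=\sum_k\mathbf g_{mk}\mathbf g_{mk}^H$ with mutually orthogonal, possibly zero, vectors $\mathbf g_{mk}\in\mathbf f^\perp$ of norms $\sigma_{m,k}$. Let $\T$ have the mode-$N$ fibers $\mathbf f$ and $\mathbf g_{mk}$ in the positions described above, and zeros elsewhere. By \eqref{eq:gram}, it has the prescribed mode-$N$ singular values, so $\|\T\|=c$. For $m<N$, the rows of $\unf Tm$ are orthogonal and row $k\ge1$ has norm $\sigma_{m,k}$. Row $0$ must then have norm $\sigma_{m,0}$.
\end{proof}

\section{Conclusion}

Both directions of the characterization in \cite{DSD} rest on one fact about events. The union bound gives the inequalities, and its sharpness, together with the congruence \eqref{eq:check}, gives a tensor for every admissible point in the cubic case. The construction involves no induction and no knowledge of the vertices of the polytope. For non-cubic tensors we have only recovered the known sufficient condition, and the gap between Theorems~\ref{th:nec} and~\ref{th:noncubic} is not narrowed here.

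\begin{thebibliography}{99}

\bibitem{Bravyi} S.~Bravyi, \emph{Requirements for compatibility between local and multipartite quantum states}, Quantum Inf. Comput., 4 (2004), pp.~12--26; arXiv:quant-ph/0301014.

\bibitem{CVZ} M.~Christandl, P.~Vrana, and J.~Zuiddam, \emph{Universal points in the asymptotic spectrum of tensors}, arXiv:1709.07851, 2017.

\bibitem{DDV} L.~De Lathauwer, B.~De Moor, and J.~Vandewalle, \emph{A multilinear singular value decomposition}, SIAM J. Matrix Anal. Appl., 21 (2000), pp.~1253--1278.

\bibitem{DSD} I.~Domanov, A.~Stegeman, and L.~De Lathauwer, \emph{On the largest multilinear singular values of higher-order tensors}, arXiv:1612.03751, 2016.

\bibitem{Franz} M.~Franz, \emph{Moment polytopes of projective $G$-varieties and tensor products of symmetric group representations}, J. Lie Theory, 12 (2002), pp.~539--549.

\bibitem{Frechet} M.~Fr\'echet, \emph{G\'en\'eralisation du th\'eor\`eme des probabilit\'es totales}, Fund. Math., 25 (1935), pp.~379--387.

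\bibitem{HU} W.~Hackbusch and A.~Uschmajew, \emph{On the interconnection between the higher-order singular values of real tensors}, Numer. Math., 135 (2017), pp.~875--894.

\bibitem{Higuchi} A.~Higuchi, \emph{On the one-particle reduced density matrices of a pure three-qutrit quantum state}, arXiv:quant-ph/0309186, 2003.

\bibitem{HSS} A.~Higuchi, A.~Sudbery, and J.~Szulc, \emph{One-qubit reduced states of a pure many-qubit state: polygon inequalities}, Phys. Rev. Lett., 90 (2003), 107902; arXiv:quant-ph/0209085.

\bibitem{Klyachko} A.~A.~Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. (N.S.), 4 (1998), pp.~419--445.

\bibitem{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc., 12 (1999), pp.~1055--1090.

\bibitem{Kramer} S.~Kr\"amer, \emph{A geometric description of feasible singular values in the tensor train format}, arXiv:1701.08437, 2017.

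\bibitem{Morelli} S.~Morelli, \emph{Dimension-free marginal inequalities for pure three-party states}, arXiv:2610.28162, 2026.

\bibitem{Seigal} A.~Seigal, \emph{Gram determinants of real binary tensors}, arXiv:1612.04420, 2016.

\bibitem{Shi} X.~Shi, \emph{Entanglement polygon inequalities for pure states in qudit systems}, arXiv:2205.13043, 2022.

\end{thebibliography}
\end{document}
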